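\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\MD}{\mathcal{MD}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\VD}{\mathcal{VD}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Wit}{Wit}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repalg}{Theorem \ref{thm:algorithm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Gromov--Prokhorov Stable Dowker Homology via Generic Codes}
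\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The measure Dowker bifiltration of Hellmer and Spali\'nski has skeleta of polynomial size, but its stability bound involves the Hausdorff distance, and a single outlier can change its homology.
We show that this homology has a canonical subquotient for which the Hausdorff term disappears.
In every degree, over every field and on all finite metric probability spaces, the subquotient is $1$-Lipschitz for the Gromov--Prokhorov distance.
It approximates subdivision Rips homology within a factor $4$ in scale, with no loss in mass, and a randomized algorithm computes it to precision $\eps$ in time polynomial in the input size and $1/\eps$.
This answers, at the level of homology, a question of Lesnick and McCabe.
For samples of equal size we lower the factor to $2$, which cannot be improved in general unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
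\end{abstract}

\section{Introduction}
Density-sensitive bifiltrations are meant to protect persistent homology against outliers.
On arbitrary finite metric spaces, one has so far had to choose between a strong guarantee and a small complex.
Sheehy's subdivision Rips bifiltration \cite{Sheehy} is $1$-Lipschitz for the Gromov--Prokhorov distance \cite{BL}, but has exponentially many vertices.
The measure Dowker bifiltration of Hellmer and Spali\'nski has skeleta of polynomial size.
Their stability theorem \cite[Theorem 4.4]{HS} bounds the homotopy interleaving distance as
\begin{equation}\label{eq:HS}
 d_{HI}(\MD(X_1,\mu_1),\MD(X_2,\mu_2))\leq\max\{d_H(X_1,X_2),\,d_{Pr}(\mu_1,\mu_2)\},
\end{equation}
and one outlier suffices to make the Hausdorff distance $d_H$ large.
Lesnick and McCabe \cite[Section 1.3]{LM} ask for a construction that is as robust as subdivision Rips, computable, and defined for all finite metric spaces.
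In this article, we obtain a persistence module with these properties from the following ideas:
\begin{itemize}
 \item In a Dowker complex, a data point acts both as a witness and as a vertex.
 Witnesses are weighted by their mass and vertices are not, which is the source of the Hausdorff term.
 \item We replace a vertex by a codeword of a generic linear code, spread over many points.
 Erasing outliers then becomes a linear operation on chains, whose cost is the erased mass.
 \item The result depends on how finely the measure is discretized.
 A regularity lemma from the theory of non-commutative rank shows that this dependence can be made small at polynomial cost.
\end{itemize}

In Section~\ref{sec:construction}, we construct the \emph{robust Dowker module} $\RD_k(X)$.
It depends only on the space $X$, the degree $k$ and the coefficient field.
In Section~\ref{sec:stability}, we prove that it satisfies the homological form of \eqref{eq:HS} without the Hausdorff term:

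\begin{repmain}
For every finite metric probability space $X$, the module $\RD_k(X)$ is a subquotient of $H_k(\MD(X))$, and it approximates subdivision Rips homology within the factor $4$ (Definition~\ref{def:approx}).
For any two such spaces,
\[
 d_I(\RD_k(X),\RD_k(X'))\leq d_{GPr}(X,X').
\]
\end{repmain}

The constant $1$ is sharp (Remark~\ref{rem:sharp}).
The full module $H_k(\MD(X))$ cannot be used, since it need not even be continuous for $d_{GPr}$ (Example~\ref{ex:outlier}).
From the theorem we deduce a law of large numbers which, unlike \cite[Theorem 4.9]{HS}, does not assume compact support (Corollary~\ref{cor:lln}).

In Section~\ref{sec:computation}, we show that the module is computable:

\begin{repalg}
Fix $k$ and a prime field $\Bbbk$.
There is a randomized algorithm which, given $X$ with rational distances and masses and given $\eps>0$, runs in time polynomial in the input size and $1/\eps$, and with probability at least $2/3$ returns a module that is $\eps$-interleaved with $\RD_k(X)$.
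\end{repalg}

With a factor below $2$ in place of $4$, such an algorithm in degree $0$ would imply $\mathrm{NP}\subseteq\mathrm{BPP}$ (Proposition~\ref{prop:hard}).
We attain the factor $2$ for samples of equal size, with coefficients in a rational function field (Theorem~\ref{thm:equal}).
We do not know whether it can be attained in the generality of Theorem~\ref{thm:main}.
Nor do we know whether our modules lift to small bifiltrations with homotopy interleavings as in \eqref{eq:HS}.
The exponents in our running times are too large for practical use.

The closest earlier results are those of \cite{HS,LM}; see also Brun \cite{Brun}.
They give constructions of polynomial size which, for $\delta>d_{GPr}$, are interleaved along the shift $(m,r)\mapsto(m-\delta,2r+\delta)$.
For degree Rips the corresponding factor is $3$ \cite{BL}.
These shifts do not tend to the identity as $\delta\to0$, and to our knowledge they have not been improved for arbitrary metrics.
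Under bounds on the doubling dimension, subdivision Rips can be approximated by sparsification \cite{LMsparse,Alonso} or, for bounded diameter, by subsampling \cite{KM}.
For arbitrary metrics, there are sparse multiplicative approximations of degree Rips \cite{CRS} and lower bounds on size \cite{LM,McCabe}.
The robustness of individual bars under deletions is studied in \cite{RHS}.

Our use of generic linear algebra to withstand vertex deletions is in the spirit of Linial, Lov\'asz and Wigderson \cite{LLW}, and the erasure step is the familiar puncturing of a code.
Lemma~\ref{lem:blowup} adapts arguments of Ivanyos, Qiao and Subrahmanyam \cite{IQS} and of Derksen and Makam \cite{DM} to several commuting groups of variables, a setting studied in \cite{KVV,ACM}.

\section{Background}
Throughout, we fix a field $\Bbbk$ and a degree $k\geq0$, and put $\ell=k+2$.
Homology is unreduced and has coefficients in $\Bbbk$ unless another field is indicated.
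By $X=(X,d,\mu)$ we denote a finite metric probability space with $n$ points, some of which may have mass zero.
Primed symbols refer to a second such space $X'$.
A \emph{module} is a functor from $]0,\infty[^{op}\times[0,\infty[$ to vector spaces.

\subsection{Bifiltrations}
\begin{definition}[\cite{HS,Sheehy}]
For $\emptyset\neq\sigma\subseteq X$ let
\[
 \Wit_r(\sigma)=\{y\in X: d(x,y)\leq2r\text{ for all }x\in\sigma\}.
\]
The \emph{measure Dowker complex} $\MD(X)_{m,r}$ consists of the $\sigma$ with $\mu(\Wit_r(\sigma))\geq m$.

An \emph{$(m,r)$-cluster} is a subset of $X$ of mass at least $m$ and diameter at most $2r$.
The \emph{subdivision Rips complex} $\SR(X)_{m,r}$ consists of the flags $A_0\subsetneq\dots\subsetneq A_p$ of $(m,r)$-clusters.
We abbreviate $H_{m,r}=H_k(\SR(X)_{m,r})$.
\end{definition}

For uniform $\mu$, the second complex is denoted $\SR^n(X)_{m,2r}$ in \cite{HS}.
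We identify the homology of a complex with that of its barycentric subdivision $\Sd$.
A cluster witnesses itself, so $\SR(X)_{m,r}\subseteq\Sd\MD(X)_{m,r}$.
Moreover, $\Wit_r$ is an order-reversing map from simplices of $\MD(X)_{m,r}$ to $(m,2r)$-clusters.
This gives maps
\[
 H_{m,r}\xrightarrow{\ h\ }H_k(\MD(X)_{m,r})\xrightarrow{\ g\ }H_{m,2r}.
\]
The composite $gh$ is the structure map.
Indeed, $\Wit_r$ is contiguous to the inclusion, because each flag extends to a chain
\[
 A_0\subseteq\dots\subseteq A_p\subseteq\Wit_r(A_p)\subseteq\dots\subseteq\Wit_r(A_0).
\]
This is the homological form of the comparison made in \cite{HS,LM}.

\subsection{Metrics and Stability}
Call $(m',r')$ \emph{$\delta$-later} than $(m,r)$ if $0<m'\leq m-\delta$ and $r'\geq r+\delta$.
A \emph{$\delta$-interleaving} of modules consists of maps $M_{m,r}\to M'_{m',r'}$ and $M'_{m,r}\to M_{m',r'}$ for all such pairs, which commute with the structure maps and whose composites are structure maps.
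The infimum of these $\delta$ is $d_I(M,M')$.

\begin{definition}\label{def:approx}
A module $M$ \emph{approximates subdivision Rips homology within the factor $c\geq1$} if there are natural maps $H_{m,r}\to M_{m,r}\to H_{m,cr}$ for which both composites, $H_{m,r}\to H_{m,cr}$ and $M_{m,r}\to M_{m,cr}$, are structure maps.
\end{definition}

After rescaling, this is the homological version of a $\sqrt c$-approximation in the sense of \cite{LM}.

The Prokhorov distance $d_{Pr}(\mu,\mu')$ is the infimum of the $\delta$ such that $\mu(A)\leq\mu'(A^\delta)+\delta$ and $\mu'(A)\leq\mu(A^\delta)+\delta$ for all closed $A$, where $A^\delta$ is the closed $\delta$-neighborhood.
Its infimum over isometric embeddings into a common space is the Gromov--Prokhorov distance $d_{GPr}$.
We call $X$ and $X'$ \emph{$\delta$-close} if they are embedded in a common space in which these inequalities hold.
This can be arranged for every $\delta>d_{GPr}(X,X')$, and $X$ is $0$-close to itself.
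For $\delta$-close spaces we put $\Gamma A=A^\delta\cap X'$ and $\Gamma'A'=(A')^\delta\cap X$.

The next lemma makes explicit the maps behind \cite[Theorem 1.6]{BL} and \cite[Lemma 4.5]{HS}.

\begin{lemma}\label{lem:close}
Let $X,X'$ be $\delta$-close and let $(m',r')$ be $\delta$-later than $(m,r)$.
\begin{enumerate}[i)]
 \item The maps $f\colon H_{m,r}\to H'_{m',r'}$ induced by $\Gamma$, together with those induced by $\Gamma'$, form a $\delta$-interleaving.
 \item Let $\psi\colon L\to\MD(X)_{m,r}$ be simplicial, and let $\psi'$ send each vertex $v$ of $L$ to a point of $X'$ within $\delta$ of $\psi(v)$.
 Then $\psi'\colon L\to\MD(X')_{m',r'}$ is simplicial, and $fg\psi_*=g'\psi'_*$ as maps $H_k(L)\to H'_{m',2r'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two pointwise comparable maps of posets, both order-preserving or both order-reversing, induce homotopic maps on the complexes of flags \cite{Bjorner}.
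The operation $\Gamma$ lowers mass by at most $\delta$ and raises diameter by at most $2\delta$.
All three sets in $A\subseteq A\cup\Gamma'\Gamma A\supseteq\Gamma'\Gamma A$ are $(m-2\delta,r+2\delta)$-clusters, which proves i).
For a simplex $\tau$ of $L$, the triangle inequality gives $\Gamma\Wit_r(\psi\tau)\subseteq\Wit_{r'}(\psi'\tau)$, which proves both parts of ii).
\end{proof}

Taking $\delta=0$ in ii) shows that $g$ is natural in $(m,r)$.
Part ii) says nothing about a vertex that is far from $X'$, and such a vertex can matter.

\begin{example}\label{ex:outlier}
Let $X=\{0,4\}\subseteq\mathbb R$ be uniform, and let $X'=\{0,2,4\}$ have masses $\frac{1-t}2,t,\frac{1-t}2$.
Then $d_{GPr}(X,X')\leq t$.
The complex $\MD(X)$ consists of two isolated points at $(\frac12,1)$ and at $(\frac1{10},\frac75)$, while $\MD(X')$ is connected at $(\frac3{10},\frac65)$.
So the modules $H_0$ are not $\frac15$-interleaved, however small $t$ is.
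\end{example}

\subsection{Acyclic Carriers}
We use the acyclic carrier theorem \cite[\S13]{Munkres} in the following truncated form, which is proved by the same induction on degree.

\begin{lemma}\label{lem:carrier}
Let $L$ be a simplicial complex and $C$ a chain complex of vector spaces with an augmentation $C_0\to C_{-1}$.
Let $C(\tau)$, $\tau\in L$, be augmented subcomplexes that increase with $\tau$, contain $C_{-1}$, and are exact in degrees $-1,\dots,k$.
For each $\xi\in C_{-1}$ there is a chain map $u$ from the augmented chains of $L$ to $C$, defined in degrees at most $k+1$, with $u(\emptyset)=\xi$ and $u(\tau)\in C(\tau)$.
Any such map defined in degrees at most $k$ extends to degree $k+1$.
The induced map $H_k(L)\to H_k(C)$ depends only on $\xi$, and does so linearly.
\end{lemma}

\section{The Persistence Modules}\label{sec:construction}
\subsection{The Coded Chain Complex}
\begin{definition}
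A \emph{type} on $X$ is a triple $\kappa=(w,a,e)$ with $w\colon X\to\mathbb Z_{\geq0}$ and integers $a\geq0$, $e\geq1$.
We write $w(A)=\sum_{x\in A}w(x)$, and call $\kappa$ \emph{$m$-adapted} if $\mu(A)\geq m$ implies $w(A)\geq a+e$.

Let $\tilde X$ be a set of \emph{columns}, with a map $c\mapsto\bar c\in X$ whose fiber over $x$ has $w(x)$ elements.
For a field $F\supseteq\Bbbk$ put
\[
 V=F^{\tilde X},\qquad R=F^a\oplus F^e,\qquad E=0\oplus F^e,\qquad \bE=E^{\otimes\ell}\subseteq\bR=R^{\otimes\ell}.
\]
A \emph{code} of type $\kappa$ is a tuple $\theta$ of linear maps $\theta_1,\dots,\theta_\ell\colon V\to R$.
The first $a$ rows of $\theta_i$ are its \emph{checks}.
The code is \emph{generic} if all its matrix entries together are algebraically independent over $\Bbbk$.
\end{definition}

\begin{example}
The following case explains the strategy.
Let $e=1$, and regard a vector $v$ with $\theta_iv=(0,\dots,0,1)$ as a vertex.
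For generic $\theta_i$, such a vector can be supported on any $a+1$ columns and on no fewer.
If a column is erased, we spend one check to eliminate that column from all other rows.
What remains of $v$ is then a vertex for a code with $a-1$ checks.
This operation is linear and only shrinks supports, so it will act on chains.
\end{example}

Let $K$ be a simplicial complex with vertices in $X$.
For $I=\{i_0<\dots<i_p\}\subseteq\{1,\dots,\ell\}$, let $\hat C_I(K)$ be spanned by the tensors $v_1\otimes\dots\otimes v_\ell$ such that
\begin{itemize}
 \item for $i\in I$, the factor $v_i$ is a column $c_i$, viewed as a basis vector of $V$;
 \item for $i\notin I$, the factor $v_i$ lies in $R$;
 \item the set $\{\bar c_i:i\in I\}$ is empty or a simplex of $K$.
\end{itemize}
We place $\hat C_I(K)$ in degree $p$.
The differential is $\partial=\sum_j(-1)^j\theta_{i_j}$, where $\theta_i$ acts on the $i$th factor.

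\begin{definition}
The \emph{coded chain complex} $C^\theta(K)$ is the subcomplex of $\bigoplus_I\hat C_I(K)$ whose summand for $I$ is
\[
 \hat C_I(K)\cap\Big(\bigotimes_{i\in I}\theta_i^{-1}(E)\otimes\bigotimes_{i\notin I}E\Big).
\]
The term $\bE$ in degree $-1$ serves as an augmentation and is omitted when taking homology.
\end{definition}

Given a spanning tensor as above, put $\rho_i=\theta_ic_i$ for $i\in I$ and $\rho_i=v_i$ otherwise.
We define
\begin{equation}\label{eq:pi}
 \pi(v_1\otimes\dots\otimes v_\ell)=[\bar c_{i_0},\dots,\bar c_{i_p}]\otimes(\rho_1\otimes\dots\otimes\rho_\ell)\in C_p(K)\otimes_\Bbbk\bR,
\end{equation}
where an oriented simplex with a repeated vertex is zero.
Applying $\theta_i$ to a factor does not change $\rho_1\otimes\dots\otimes\rho_\ell$, so $\pi$ is a chain map.

\begin{lemma}\label{lem:iota}
Let $\theta$ be generic of an $m$-adapted type, and let $K=\MD(X)_{m,r}$.
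Write $\Delta^A$ for the full simplex on $A$.
The carrier $(A_0\subsetneq\dots\subsetneq A_p)\mapsto C^\theta(\Delta^{A_p})$ defines a map
\[
 \iota\colon H_{m,r}\otimes\bE\to H_k(C^\theta(K)),\qquad\text{and}\qquad\pi\iota(\alpha\otimes\xi)=h(\alpha)\otimes\xi.
\]
\end{lemma}
\begin{proof}
Let $A$ be a cluster, so that $\Delta^A\subseteq K$, and let $V(A)$ be spanned by the columns over $A$.
Up to a shift of degree, $C^\theta(\Delta^A)$ is the tensor product of the $\ell$ two-term complexes $V(A)\cap\theta_i^{-1}(E)\to E$.
These maps are onto, because $\theta_i$ is generic and $w(A)\geq a+e$.
By the K\"unneth formula, the product is exact except in its top degree $\ell-1=k+1$.
So Lemma~\ref{lem:carrier} applies.
Both sides of the formula are induced by chain maps that send $\emptyset$ to $\xi$ and are carried by $C(\Delta^{A_p})\otimes\bR$, hence they agree.
\end{proof}

We use $\iota$ at scale $2r$ to decide which classes to discard, and $\pi$ at scale $r$ to decide which to keep.

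\begin{definition}\label{def:NU}
Let $\theta$ be generic of an $m$-adapted type $\kappa$.
Put
\[
 N^\kappa_{m,r}=\{\alpha\in H_{m,2r}:\iota(\alpha\otimes\xi)=0\text{ for all }\xi\in\bE\}.
\]
Let $\gamma=(g\otimes1)\pi\colon H_k(C^\theta(\MD(X)_{m,r}))\to H_{m,2r}\otimes\bR$.
Given a subspace $N\subseteq H_{m,2r}$, call a class $T$ \emph{$N$-coherent} if
\[
 \gamma(T)\in H_{m,2r}\otimes\bE+N\otimes\bR.
\]
Let $U^\kappa_{m,r}(N)$ be the smallest $\Bbbk$-subspace $U\supseteq N$ of $H_{m,2r}$ such that $\gamma(T)\in U\otimes\bR$ for all $N$-coherent $T$.
\end{definition}

These definitions involve only linear algebra over the field generated by the entries of $\theta$.
Hence the subspaces depend neither on $F$ nor on the generic code.
The same is true of the condition $\iota(\alpha\otimes\xi)=0$ for a single standard basis tensor $\xi$.
Note that $U^\kappa_{m,r}(N)$ increases with $N$.
Since $gh$ is the structure map, Lemma~\ref{lem:iota} gives
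\begin{equation}\label{eq:sandwich}
\begin{gathered}
 N^\kappa_{m,r}\subseteq\ker(H_{m,2r}\to H_{m,4r}),\\
 \im(H_{m,r}\to H_{m,2r})\subseteq U^\kappa_{m,r}(N)\subseteq\im g+N.
\end{gathered}
\end{equation}

\subsection{Blow-ups}
Next we compare the multiples $b\kappa=(bw,ba,be)$ of a type.
Take $\ell$ groups of variables $t_{i,1},t_{i,2},\dots$ and set $t_{i,0}=1$.
A \emph{multi-affine matrix} and its \emph{$b$th blow-up} are finite sums
\[
 P=\sum_vP_v\,t_{1,v_1}\cdots t_{\ell,v_\ell},\qquad
 P^{[b]}=\sum_vP_v\otimes\Theta_{1,v_1}\otimes\dots\otimes\Theta_{\ell,v_\ell}.
\]
Here the $P_v$ are matrices over $\Bbbk$, each $\Theta_{i,0}$ is the $b\times b$ identity, and the other $\Theta_{i,j}$ are $b\times b$ matrices of independent indeterminates.

\begin{lemma}[{cf.\ \cite{IQS,DM,ACM}}]\label{lem:blowup}
If $P$ has at most $s$ columns, $s\geq1$, then $\varrho(b)=b^{-\ell}\rk P^{[b]}$ is constant for $b\geq2\ell s$.
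\end{lemma}
\begin{proof}
We first show that $\varrho(b)$ is an integer.
Let $G=(\mathbb Z/b)^\ell$ act on the field $\Omega=\Bbbk(z_{i,j}:1\leq i\leq\ell,\ j\in\mathbb Z/b)$, where the $i$th generator $\sigma_i$ cyclically shifts the $z_{i,j}$.
Form the skew polynomial ring $\Omega[y_1,\dots,y_\ell]$ with commuting $y_i$ and $y_iz=\sigma_i(z)y_i$.
It is a domain, and it is finite over its central subring $\Omega^G[y_1^b,\dots,y_\ell^b]$.
Extending scalars to the fraction field $F_0$ of that subring therefore gives a division algebra.
For each $i$, the elements $z_{i,j}$ and $y_i$ generate a cyclic $F_0$-algebra $\mathsf D_i$, central simple of degree $b$.
These subalgebras commute.
Their tensor product $\mathsf D$ is simple, so it embeds in the division algebra and is itself one.

As $F_0$ is infinite, $\mathsf D_i$ is Zariski dense in $\mathsf D_i\otimes\overline{F_0}\cong M_b(\overline{F_0})$.
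Thus $\rk P^{[b]}$ is attained with all $\Theta_{i,j}\in\mathsf D_i$.
The resulting matrix has entries in $\mathsf D\subseteq M_{b^\ell}(\overline{F_0})$, and Gaussian elimination over $\mathsf D$ shows that its rank is a multiple of $b^\ell$.

Now take a maximal non-singular submatrix of $P^{[b+1]}$.
Each of its rows and columns carries a multi-index in $\{1,\dots,b+1\}^\ell$.
By averaging, some value $j$ occurs in at most $\frac{2\ell}{b+1}\rk P^{[b+1]}$ of these multi-indices.
Deleting from $P^{[b+1]}$ all rows and columns in which $j$ occurs leaves a copy of $P^{[b]}$.
Hence $\rk P^{[b]}\geq(1-\frac{2\ell}{b+1})\rk P^{[b+1]}$.
Since $\varrho\leq s$, for $b\geq b_0:=2\ell s$ we obtain $\varrho(b)>\varrho(b+1)-1$, and so $\varrho(b)\geq\varrho(b+1)$.

Finally, specializing to block diagonal matrices gives $\varrho(bb_0)\geq\varrho(b_0)$.
Therefore $\varrho(b_0)\geq\varrho(b)\geq\varrho(bb_0)\geq\varrho(b_0)$ for all $b\geq b_0$.
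\end{proof}

\begin{proposition}\label{prop:stable}
Let $\kappa$ be $m$-adapted.
Then $N^{b\kappa}_{m,r}$ and $U^{b\kappa}_{m,r}(N)$ are independent of $b$ for large $b$.
For $g^{-1}(N^{b\kappa}_{m,r})$ and $U^{b\kappa}_{m,r}(N)$, this holds beyond a threshold polynomial in $n+w(X)+e$.
\end{proposition}
\begin{proof}
In standard coordinates, the checks, the differential and $\pi$ are given by multi-affine matrices, the $i$th group of variables being the entries of $\theta_i$.
Passing from $\kappa$ to $b\kappa$ tensors $V$, $R$ and $E$ with $F^b$ and replaces each of these matrices by its blow-up.
For the type $\kappa$, a coded chain has at most $s_0=2^\ell(w(X)+e)^\ell$ coordinates.

Represent $\alpha\in H_{m,2r}$ by a cycle $z$ in a subcomplex $L\subseteq\SR(X)_{m,2r}$ of dimension at most $k$.
By Lemma~\ref{lem:carrier}, we have $\iota(\alpha\otimes\xi)=0$ if and only if there are chains $u(\tau)$ in the carriers of the $\tau\in L$, and a chain $T\in C^\theta_{k+1}(\MD(X)_{m,2r})$, with
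\[
 \partial u(\tau)=u(\partial\tau),\qquad\partial T=u(z),\qquad\text{where }u(\emptyset)=\xi.
\]
Together with the checks, this is a linear system $P^{[b]}y=Q^{[b]}\xi$.
So $\alpha\in N^{b\kappa}_{m,r}$ if and only if $\rk(P\,|\,Q)^{[b]}=\rk P^{[b]}$.
The matrix $(P\,|\,Q)$ has at most $(|L|+2)s_0$ columns, and Lemma~\ref{lem:blowup} applies.
In general we take for $L$ the $k$-skeleton of $\SR(X)_{m,2r}$.
For $\alpha\in\im g$ we may take the image $L_0$ under $\Wit_r$ of the subdivided $k$-skeleton of $\MD(X)_{m,r}$, which has $O(n^{k+1})$ simplices.

Now fix $U\supseteq N$, and extend $g$ linearly from $k$-cycles to $k$-chains.
The coded cycles with $N$-coherent class form the kernel of a blow-up $P^{[b]}$.
The condition $\gamma(T)\in U\otimes\bR$ reads $Q^{[b]}T=0$ for another one.
Thus $U^{b\kappa}_{m,r}(N)\subseteq U$ if and only if appending the rows of $Q^{[b]}$ to $P^{[b]}$ leaves the rank unchanged.
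Here $P$ and $Q$ have at most $s_0$ columns, and Lemma~\ref{lem:blowup} applies again.
\end{proof}

\subsection{The Robust Dowker Module}
For an integer $q\geq1/m$, the type
\[
 \kappa(q,m)=(\lceil q\mu\rceil,\ \lfloor qm\rfloor-1,\ 1)
\]
is $m$-adapted; the first entry is rounded pointwise.
We write $N^{[q]}_{m,r}$ and $U^{[q]}_{m,r}(N)$ for the subspaces of Definition~\ref{def:NU} for the type $b\kappa(q,m)$ with $b$ large.

\begin{definition}
The \emph{robust Dowker module} is $\RD_k(X)_{m,r}=U_{m,r}/N_{m,r}$, where
\[
 N_{m,r}=\bigcap_{q\geq1/m}N^{[q]}_{m,r},\qquad U_{m,r}=\bigcap_{q\geq1/m}U^{[q]}_{m,r}(N_{m,r}).
\]
\end{definition}

Its structure maps are induced by those of $H$; we verify in the next section that they are well defined.
With the abbreviation $\bar U^{[q]}_{m,r}=U^{[q]}_{m,r}(N^{[q]}_{m,r})$, we have
\begin{equation}\label{eq:contain}
 N_{m,r}\subseteq N^{[q]}_{m,r},\qquad U_{m,r}\subseteq\bar U^{[q]}_{m,r}.
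\end{equation}

\section{Robustness and Stability}\label{sec:stability}
We begin with the main theorem, then pass to infinite spaces, and end with a variant that has a better approximation factor on samples of equal size.

\subsection{Finite Metric Probability Spaces}
\begin{theorem}\label{thm:main}
For every finite metric probability space $X$, the module $\RD_k(X)$ is a subquotient of $H_k(\MD(X))$, and it approximates subdivision Rips homology within the factor $4$.
For any two such spaces,
\[
 d_I(\RD_k(X),\RD_k(X'))\leq d_{GPr}(X,X').
\]
\end{theorem}

We will show that the maps $f$ of Lemma~\ref{lem:close} preserve $N$ and $U$.
The main step is that columns without a nearby partner can be erased at the price of one check each.

\begin{lemma}\label{lem:transfer}
Let $X,X'$ be $\delta$-close, let $(m',r')$ be $\delta$-later than $(m,r)$, and let $\kappa$ and $\kappa'$ be $m$-adapted and $m'$-adapted types on $X$ and $X'$.
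Suppose there are a set $S\subseteq\tilde X$ and an injection $\phi\colon\tilde X\setminus S\to\tilde X'$ with
\[
 d(\bar c,\overline{\phi c})\leq\delta\quad\text{for all }c\notin S,\qquad |S|+a'+e'\leq a.
\]
Then $f\colon H_{m,2r}\to H'_{m',2r'}$ satisfies $f(N^\kappa_{m,r})\subseteq N^{\kappa'}_{m',r'}$.
Moreover, $f(N)\subseteq N'$ implies $f(U^\kappa_{m,r}(N))\subseteq U^{\kappa'}_{m',r'}(N')$.
\end{lemma}
\begin{proof}
Extend $\phi$ to a linear map $V\to V'$ that kills $S$.
Fix a generic code $\theta$ and standard basis tensors $\xi=\bigotimes\xi_i\in\bE$ and $\xi'=\bigotimes\xi_i'\in\bE'$.

\emph{Step 1: a code on $X'$.}
In $\theta_i$, choose $|S|$ checks as pivots.
Select $a'+e'-1$ further checks, together with the row that corresponds to $\xi_i$.
From each selected row, subtract the unique combination of pivots that makes it vanish on $S$.
Arrange the resulting $a'+e'$ rows so that the one coming from $\xi_i$ is in the position of $\xi_i'$.
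They form a matrix $\lambda_i\theta_i$, where $\lambda_i\colon R\to R'$ sends $\xi_i$ to $\xi_i'$ and kills the other basis vectors of $E$.

Outside $S$, the entries of the matrices $\lambda_i\theta_i$ are distinct entries of $\theta$, each shifted by a rational function of the entries in the pivot rows and in the columns $S$.
They are therefore algebraically independent.
Move these columns to $\tilde X'$ by $\phi$, and fill the remaining columns with new indeterminates, enlarging $F$.
We obtain a generic code $\theta'$ of type $\kappa'$ with
\[
 \theta_i'\phi=\lambda_i\theta_i,\qquad\lambda_i(E)\subseteq E'.
\]
Put $\lambda=\bigotimes\lambda_i$.
It sends $\xi$ to $\xi'$ and kills all other basis tensors of $\bE$.

\emph{Step 2: a chain map.}
Apply $\phi$ to the factors $i\in I$ and $\lambda_i$ to the others.
By the last display and Lemma~\ref{lem:close}~ii), this gives a chain map
\[
 \Phi\colon C^\theta(\MD(X)_{m,r})\to C^{\theta'}(\MD(X')_{m',r'}),
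\]
and likewise at the scales $2r,2r'$.
We claim that in homology
\begin{equation}\label{eq:commute}
 \Phi\iota=\iota'(f\otimes\lambda),\qquad\gamma'\Phi=(f\otimes\lambda)\gamma.
\end{equation}
The map $\Phi$ sends $C^\theta(\Delta^A)$ into $C^{\theta'}(\Delta^{\Gamma A})$.
So both sides of the first identity are carried by $C^{\theta'}(\Delta^{\Gamma A_p})$ and agree in degree $-1$, and Lemma~\ref{lem:carrier} proves it.

For the second identity, put $\psi(c)=\bar c$ and $\psi'(c)=\overline{\phi c}$.
Let $L$ be the complex of those subsets of $\tilde X\setminus S$ that $\psi$ maps to simplices of $\MD(X)_{m,r}$.
In the notation of \eqref{eq:pi}, set
\[
 \hat\pi(v_1\otimes\dots\otimes v_\ell)=[c_{i_0},\dots,c_{i_p}]\otimes\lambda(\rho_1\otimes\dots\otimes\rho_\ell).
\]
This is a chain map for the same reason as $\pi$.
It takes values in $C(L)\otimes\bR'$, because $\lambda_i\theta_ic=0$ for $c\in S$.
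By construction, $\psi_*\hat\pi=(1\otimes\lambda)\pi$ and $\psi'_*\hat\pi=\pi'\Phi$.
The identity now follows from Lemma~\ref{lem:close}~ii).

\emph{Step 3: the inclusions.}
If $\alpha\in N^\kappa_{m,r}$, then \eqref{eq:commute} gives $\iota'(f\alpha\otimes\xi')=0$.
This statement does not depend on the generic code, and $\xi'$ was an arbitrary basis tensor.
Hence $f\alpha\in N^{\kappa'}_{m',r'}$.

Let $T$ be $N$-coherent, and put $U'=U^{\kappa'}_{m',r'}(N')$.
Modulo $N\otimes\bR$, write $\gamma(T)\equiv\sum_\zeta\alpha_\zeta\otimes\zeta$, where $\zeta$ runs over the basis tensors of $\bE$ and $\alpha_\zeta\in H_{m,2r}\otimes F$.
By \eqref{eq:commute},
\[
 \gamma'(\Phi T)\equiv f\alpha_\xi\otimes\xi'\pmod{N'\otimes\bR'}.
\]
So $\Phi T$ is $N'$-coherent, and $f\alpha_\xi\in U'\otimes F$.
As $\xi$ was arbitrary and $N\subseteq f^{-1}(U')$, we get $\gamma(T)\in f^{-1}(U')\otimes\bR$.
Minimality gives $U^\kappa_{m,r}(N)\subseteq f^{-1}(U')$.
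\end{proof}

\begin{proposition}\label{prop:transfer}
Let $X,X'$ be $\delta$-close, $0<m'\leq m-\delta-(n+2)/q$ and $r'\geq r+\delta$.
Then
\[
 f(N^{[q]}_{m,r})\subseteq N'_{m',r'},\qquad f(\bar U^{[q]}_{m,r})\subseteq U'_{m',r'}.
\]
\end{proposition}
\begin{proof}
Fix $q'\geq1/m'$ and a large $b$.
Take $\kappa=bq'\kappa(q,m)$ on $X$ and $\kappa'=bq\,\kappa(q',m')$ on $X'$, and put $\beta=bqq'$.
For every $A\subseteq X$,
\[
 w(A)\leq\beta(\mu(A)+n/q),\qquad w'(\Gamma A)\geq\beta\mu'(\Gamma A)\geq\beta(\mu(A)-\delta).
\]
The defect form of Hall's marriage theorem yields an injection $\phi$ as in Lemma~\ref{lem:transfer} with $|S|\leq\beta(\delta+n/q)$.
Furthermore $a'+e'\leq\beta m'$ and $a\geq\beta(m-2/q)$, so $|S|+a'+e'\leq a$.
The first part of the lemma, intersected over all $q'$, gives the first inclusion.
Its second part, with $N=N^{[q]}_{m,r}$ and $N'=N'_{m',r'}$, then gives the second.
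\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that the structure maps of $H$ preserve $N$ and $U$.
If $m'<m$, this follows from \eqref{eq:contain} and Proposition~\ref{prop:transfer} with $X'=X$, $\delta=0$ and $q$ large.
If $m'=m$, we use the same code at both indices.
Then \eqref{eq:commute} holds with $\phi$ and $\lambda$ the identity, and the claim follows directly.
So $\RD_k(X)$ is a module.

By \eqref{eq:sandwich} we have $U\subseteq\im g+N$.
Hence $\RD_k(X)\cong g^{-1}(U)/g^{-1}(N)$ is a subquotient of $H_k(\MD(X))$.
Also by \eqref{eq:sandwich}, the structure maps of $H$ induce natural maps
\[
 H_{m,r}\to U_{m,r}/N_{m,r}\to H_{m,4r},
\]
and both composites are structure maps.

Finally, let $\delta_1>\delta>d_{GPr}(X,X')$, and embed the spaces so that they are $\delta$-close.
By \eqref{eq:contain} and Proposition~\ref{prop:transfer} with $q$ large, $f$ induces maps $\RD_k(X)_{m,r}\to\RD_k(X')_{m',r'}$ whenever $(m',r')$ is $\delta_1$-later than $(m,r)$.
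The same holds with the spaces exchanged.
By Lemma~\ref{lem:close}~i), these maps form a $\delta_1$-interleaving.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $X$ be a point, and obtain $X'$ by moving mass $t<\frac12$ to a second point at distance $2$.
Then $d_{GPr}(X,X')\leq t$.
By \eqref{eq:sandwich}, all structure maps out of $\RD_0(X)_{1,0}$ are non-zero, whereas $\MD(X')_{1-\delta,\delta}$ is empty for $\delta<t$.
So equality holds in Theorem~\ref{thm:main}.
\end{remark}

\subsection{General Metric Probability Spaces}
\begin{corollary}\label{cor:lln}
The assignment $\RD_k$ extends to all Polish metric probability spaces, uniquely up to interleaving distance zero, so that the inequality of Theorem~\ref{thm:main} remains valid.
If $X_n$ is the empirical space of the first $n$ terms of an i.i.d.\ sequence from such a space $X$, then $d_I(\RD_k(X_n),\RD_k(X))\to0$ almost surely.
\end{corollary}
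\begin{proof}
Empirical measures converge almost surely in the Prokhorov metric \cite[Theorems 11.3.3 and 11.4.1]{Dudley}.
Thus finite spaces are dense, and only the existence of the extension needs proof.
We use the standard completion argument.
Choose finite spaces $Z_j$ with $d_{GPr}(Z_j,X)<2^{-j-1}$, put $M^j=\RD_k(Z_j)$, and fix $2^{-j}$-interleavings of $M^j$ with $M^{j+1}$.
With $\eta_j=2^{1-j}$, set
\[
 \RD_k(X)_{m,r}=\operatorname{colim}_j M^j_{m+\eta_j,\,r-\eta_j},
\]
where terms with a negative second index are zero.
The maps to the colimit and the composites of the backward interleaving maps form an $\eta_j$-interleaving with $M^j$.
The inequality passes to the limit by the triangle inequality.
\end{proof}

\subsection{Samples of Equal Size}
If we only compare uniform measures on $n$ points, a single Reed--Solomon code suffices, and one factor $2$ can be saved.
In this subsection, coefficients lie in $F=\Bbbk(t_1,\dots,t_n)$.

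\begin{theorem}\label{thm:equal}
To each metric space $X$ with $n$ numbered points and uniform measure, one can assign a module $\VD_k(X)$ over $F$ with the following properties.
\begin{enumerate}[i)]
 \item It approximates subdivision Rips homology within the factor $2$.
 \item If $|X'|=n$ and $\delta>d_{GPr}(X,X')$, then $\VD_k(X)$ and $\VD_k(X')$ are $\delta$-interleaved for a suitable numbering of $X'$.
 \item The ranks of its structure maps do not depend on the numbering.
 For a prime field $\Bbbk$, they can be computed exactly in randomized polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K=\MD(X)_{m,r}$ and $j=\lceil mn\rceil$.
Put
\[
 W_j=\Big\{v\in F^n:\sum_xv_xt_x^i=0\text{ for }1\leq i<j\Big\},\qquad\Sigma(v)=\sum_xv_x.
\]
Let $G_p\subseteq W_j^{\otimes(p+1)}$ and $\tilde G_p\subseteq(W_j\otimes W_j)^{\otimes(p+1)}$ consist of the tensors supported on tuples of points that span a simplex of $K$.
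The differentials are the alternating sums of $\Sigma$, respectively $\Sigma\otimes\Sigma$, applied to the $p+1$ factors.
Applying $1\otimes\Sigma$, respectively $\Sigma\otimes1$, to every factor gives chain maps $\pr_1,\pr_2\colon\tilde G\to G$.
Let $Y_{m,r}\subseteq H_k(G)$ be the image of $\pr_1$.
The inclusions of chain complexes make $Y$ a module.

By Vandermonde's determinant, every cluster $A$ supports some $v\in W_j$ with $\Sigma(v)=1$.
Tensoring with $v$, respectively $v\otimes v$, contracts the augmented subcomplexes of $G$ and $\tilde G$ supported on $A$.
So Lemma~\ref{lem:carrier} gives a natural map $\iota\colon H_{m,r}\to Y_{m,r}$.
Reading tuples as oriented simplices gives $\pi\colon Y_{m,r}\to H_k(K)$, and $\pi\iota=h$ as before.
Define
\[
 \VD_k(X)_{m,r}=\{\alpha\in Y_{m,r}:\iota g\pi(\alpha)\text{ is the image of }\alpha\text{ in }Y_{m,2r}\}.
\]
This submodule contains $\im\iota$, and the maps $\iota$ and $g\pi$ prove i).

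For ii) we need a homotopy.
Let $D\colon W_j\to W_{j'}$, with $1\leq j'\leq j$, be a diagonal map with $\Sigma D=\Sigma$, and let it act on chains factor by factor.
Send $\bigotimes_{i=0}^p(u_i\otimes v_i)$ to
\[
 \sum_{i=0}^p(-1)^i\prod_{l<i}\Sigma(v_l)\prod_{l>i}\Sigma(u_l)\cdot Du_0\otimes\dots\otimes Du_i\otimes v_i\otimes\dots\otimes v_p.
\]
This is multilinear and preserves the support condition.
When all $\Sigma(u_i)=\Sigma(v_i)=1$ it is the usual prism operator, and such tensors span $(W_j\otimes W_j)^{\otimes(p+1)}$.
So it is a chain homotopy between $D\pr_1$ and $\pr_2$.
Comparing with the case where $D$ is the inclusion, we get $D\pr_1\simeq\pr_1$.

Now embed $X,X'$ so that they are $\delta$-close.
By Hall's theorem, we can number $X'$ so that equally numbered points are within $\delta$, except for a set $S$ of at most $\delta n$ numbers.
Let $D$ multiply the coordinate $x$ by $\prod_{y\in S}(1-t_x/t_y)$.
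For $j>|S|$, it maps $W_j$ to $W_{j-|S|}$, preserves $\Sigma$ and kills the coordinates in $S$.
If $(m',r')$ is $\delta$-later than $(m,r)$, then $\lceil m'n\rceil\leq j-|S|$.
By Lemma~\ref{lem:close}~ii), $D$ thus induces maps $Y_{m,r}\to Y'_{m',r'}$ and $Y'_{m,r}\to Y_{m',r'}$.
They form an interleaving, since $D^2\pr_1\simeq\pr_1$.

We have $D\iota=\iota'f$ by Lemma~\ref{lem:carrier}.
For a cycle $z\in\tilde G_k$, the cycle $\pi D\pr_1z$ avoids $S$ and is homologous in $K$ to $\pi\pr_1z$.
Hence $g'\pi'D=fg\pi$ on $Y$, by Lemma~\ref{lem:close}~ii).
These two identities show that the interleaving restricts to $\VD_k$, proving ii).

Renumbering $X$ applies a field automorphism that permutes the $t_x$, and this preserves ranks.
The module is determined on a grid of polynomial size, and $\iota$ is needed only on the complex $L_0$ from the proof of Proposition~\ref{prop:stable}.
So each rank results from a bounded number of rounds of linear algebra on matrices of polynomial size and degree.
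By the Schwartz--Zippel lemma, substituting random values of polynomial bit length for the $t_x$, from an extension field if $\Bbbk$ is finite, preserves all the ranks involved with high probability.
\end{proof}

\section{Computational Results}\label{sec:computation}
Although $\RD_k(X)$ was defined using the subdivision Rips complex, its computation never builds that complex.
We describe the output as a subquotient of $H_k(\MD(X))$ on a finite grid.

\begin{theorem}\label{thm:algorithm}
Fix $k$ and a prime field $\Bbbk$.
There is a randomized algorithm which, given $X$ with rational distances and masses and given $\eps>0$, runs in time polynomial in the input size and $1/\eps$, and with probability at least $2/3$ returns a module that is $\eps$-interleaved with $\RD_k(X)$.
\end{theorem}
\begin{proof}
We may assume that $1/\eps$ is an integer.
Put $q=(n+2)/\eps$, let $\hat m$ be $m$ rounded up to a multiple of $\eps$, and set
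\[
 M_{m,r}=\bar U^{[q]}_{\hat m,r}\big/N^{[q]}_{\hat m,r}.
\]
Proposition~\ref{prop:transfer} with $\delta=0$ gives maps $M_{m,r}\to\RD_k(X)_{m-\eps,r}$.
The inclusions \eqref{eq:contain} give maps $\RD_k(X)_{\hat m,r}\to M_{m,r}$, and hence maps $\RD_k(X)_{m,r}\to M_{m-\eps,r}$.
All are induced by structure maps of $H$.
So $M$ is a module, and it is $\eps$-interleaved with $\RD_k(X)$.

The module $M$ vanishes for $m>1$ and changes in $r$ only at the values $d(x,y)/2$ and $d(x,y)/4$.
Fix one of the $O(n^2/\eps)$ grid points and put $K=\MD(X)_{m,r}$.
By \eqref{eq:sandwich}, it suffices to find the subspaces $N_0=g^{-1}(N^{[q]}_{m,r})$ and $U_0=g^{-1}(\bar U^{[q]}_{m,r})$ of $H_k(K)$.
Take $b$ at the polynomial threshold of Proposition~\ref{prop:stable}.
We draw independent codes of type $b\kappa(q,m)$, with entries uniform in a large finite subset of $\Bbbk$ or of a finite extension, and proceed as follows.
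\begin{enumerate}
 \item For each of $\dim H_k(K)$ random codes and each basis tensor $\xi$, construct a carried chain map on $L_0$.
 Compute the $\Bbbk$-subspace of all $\alpha\in H_k(K)$ with $\iota(g\alpha\otimes\xi)=0$ for all $\xi$.
 Return the intersection of these subspaces as $N_0$.
 \item For each of $\dim H_k(K)$ further codes, compute the coded cycles $T$ with $\pi[T]\in H_k(K)\otimes\bE+N_0\otimes\bR$.
 Return as $U_0$ the $\Bbbk$-span of $N_0$ and of all coefficients of the classes $\pi[T]$.
\end{enumerate}

By the Schwartz--Zippel lemma, a random code preserves the generic rank of any given one of our matrices, except with probability at most a polynomial divided by the size of the sample set.
In particular, the carriers on $L_0$ remain exact with high probability.
The proof of Proposition~\ref{prop:stable} expresses each of the statements ``$\alpha\in N_0$'' and ``$U_0\subseteq U$'' as an equality of two ranks.
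So, for $\alpha$ and $U\supseteq N_0$ fixed before it is drawn, a random code decides them correctly with high probability.

Apply this to a basis of $N_0$ and, in each round of step 1, to one vector of the current intersection outside $N_0$, if there is one.
The intersection then always contains $N_0$, and it loses a dimension in every round until it equals $N_0$.
In step 2, apply it to $U_0$ and to the current span.
The span stays inside $U_0$, and it gains a dimension in every round until it equals $U_0$.
Only polynomially many events are involved, so a sample set of polynomial size makes the total error probability less than $1/3$.

All matrices have size $(n/\eps)^{O(\ell^2)}$.
The linear algebra is nested to a depth that depends only on $k$, so bit lengths stay polynomial.
\end{proof}

We close with a lower bound on the approximation factor.
It uses graph metrics, as do the size bounds of \cite{LM,McCabe}.

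\begin{proposition}\label{prop:hard}
Let $k=0$ and $1\leq c<2$.
Suppose $M(X)$ approximates subdivision Rips homology within the factor $c$ for all finite spaces with uniform measure.
If $M$ admits an algorithm as in Theorem~\ref{thm:algorithm} or Theorem~\ref{thm:equal}~iii), then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proposition}
\begin{proof}
Given a graph on $n$ vertices, place adjacent vertices at distance $2$ and all other pairs at distance $4$.
For $1\leq r<2$ and $(j-1)/n<m\leq j/n$, the $(m,r)$-clusters are the cliques with at least $j$ vertices.
Choose $\eps$ of order $1/n$ with $4\eps<1/n$ and $c(1+2\eps)<2$, or take $\eps=0$ if ranks are computed exactly.
Let $\tilde M$ be $\eps$-interleaved with $M(X)$, and consider
\[
 \tilde M_{j/n-\eps,\ 1+\eps}\longrightarrow\tilde M_{j/n-3\eps,\ c(1+2\eps)+\eps}.
\]
This map factors through $H_{j/n-2\eps,\,c(1+2\eps)}$, which vanishes if there is no clique of size $j$.
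Conversely, a structure map of $H$ starting at $(j/n,1)$ factors through it.
If there is a clique of size $j$, that structure map is $H_0$ of an inclusion of non-empty complexes, so it is non-zero.
The rank of the displayed map therefore decides the clique problem.
\end{proof}

\end{document}
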